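\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=72pt]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
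\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\title{$\Gamma$-convergence of Onsager--Machlup functionals via sublevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A short proof of the stability of maximum a posteriori estimators}

\begin{document}
\maketitle

\noindent\textbf{\textsf{Abstract.}}
Ayanbayev, Klebanov, Lie, and Sullivan proved that MAP estimators are stable under perturbations of the prior and the likelihood, provided that the Onsager--Machlup functionals of the priors are $\Gamma$-convergent and equicoercive.
They verified these conditions for Gaussian and Besov-1 priors.
We give a short, self-contained proof of these theorems in their full generality.
For both families of priors, $\Gamma$-convergence and equicoercivity follow together from a single bound on the Hausdorff distance between sublevel sets.
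The functionals themselves are obtained from a one-dimensional inequality, and they pass to the posterior by one asymptotic identity.

\smallskip\noindent\textbf{\textsf{Keywords.}}
Bayesian inverse problems $\bullet$ $\Gamma$-convergence $\bullet$ Hausdorff distance $\bullet$ maximum a posteriori estimation $\bullet$ Onsager--Machlup functional

\smallskip\noindent\textbf{\textsf{2020 Mathematics Subject Classification.}}
49J45 $\bullet$ 60B11 $\bullet$ 62F15

\section{Introduction}

A maximum a posteriori (MAP) estimator is a most likely point of a posterior distribution.
On a function space, where there is no Lebesgue measure, ``most likely'' refers to the masses of small balls, and the Onsager--Machlup (OM) functional takes the place of the negative log-density.
Since priors, forward models and data are only ever known approximately, one needs to know whether the minimisers of this functional survive a passage to the limit.

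\citet{ALS1} answered this question using $\Gamma$-convergence.
Their main theorem (Theorem~6.1 there, resting on Theorem~4.2) transfers $\Gamma$-convergence and equicoercivity from priors to posteriors and deduces the convergence of MAP estimators.
The longest proofs in that work are those of Theorems~5.5 and~5.13, which establish the hypotheses for Gaussian and Besov-1 priors.
The present article reproves all four results, as Theorems~\ref{thm:transfer}, \ref{thm:modes}, \ref{thm:Gauss} and~\ref{thm:Besov} respectively.

A Gaussian OM functional is awkward to handle because it involves the inverse of the covariance.
Its sublevel sets involve only the covariance itself, and behave much better.

\begin{example}
\begin{enumerate}[label=(\alph*),nosep]
\item On $\R$, the measures $\Normal(0,1/n)$ have OM functionals $nx^2/2$, which blow up at every $x\neq0$.
Their sublevel sets $[-\sqrt{2t/n},\sqrt{2t/n}]$ simply shrink to a point.
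\item On $\R^2$, let $w_n=(\cos\frac1n,\sin\frac1n)$ and $w_\infty=(1,0)$.
The OM functional $I_n$ of $\Normal(0,w_n\otimes w_n)$ is finite only on the line through $w_n$.
Thus $I_n(w_\infty)=\infty$ for all finite $n$, although $I_\infty(w_\infty)=\frac12$.
The sublevel sets are the segments with endpoints $\pm\sqrt{2t}\,w_n$, and they rotate onto the limiting segment.
\end{enumerate}
\end{example}

Accordingly, our strategy has two parts:
\begin{enumerate}[nosep]
\item compare the sublevel sets of the prior functionals, in the Hausdorff distance; and
\item express the OM property and the accompanying $M$-property as one limit, on which reweighting by a likelihood acts by multiplication.
\end{enumerate}
Beyond elementary analysis and measure theory, the only result that we quote is the expansion of a Gaussian measure in the eigenbasis of its covariance.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:notation} fixes notation.
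Section~\ref{sec:modes} treats the convergence of modes and the sublevel set criterion.
This criterion is applied to priors in Section~\ref{sec:priors}, posteriors are treated in Section~\ref{sec:MAP}, and Section~\ref{sec:closing} concludes.
Appendix~\ref{app:Gamma} recalls the notions of convergence that we use, and Appendix~\ref{app:balls} contains the small ball calculation.

\section{Overview of related work}
\label{sec:related}

The reading of OM minimisers as most probable paths goes back to \citet{DB}.
Small ball MAP estimators for inverse problems were introduced by \citet{DLSV}, and their weak variant by \citet{HB}.
See \citet{KLS} for a classification of such notions.

The closest work is that of \citet{ALS1}.
For Gaussian measures, they prove the two $\Gamma$-convergence inequalities and equicoercivity by three separate arguments.
These use pseudoinverses, coordinatewise limits along subsequences, an auxiliary lemma on $\ell^2$, and the norm continuity of the operator square root.
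The sublevel ellipsoids already appear there, in the proof of equicoercivity.
Besov-1 measures receive three further arguments, based on Fatou's lemma, its reverse form, and finite-rank approximation.
\citet{ALS2} extend the theory to product measures with respect to a fixed basis.
\citet[Section~2.1]{L} shows that continuity of the potential is enough for the OM functional and the $M$-property to pass to the posterior, and we adopt this weaker hypothesis.

The geometric tools used here are classical.
\citet{BRW} characterise $\Gamma$-convergence through level sets, and Lemma~\ref{lem:levels} is an elementary compact version of that principle.
The comparison of convex sets through support functions is standard \citep{H}, and \citet{GH} relate the Hausdorff distance of finite-dimensional ellipsoids to distances between matrices.
Our contribution is to show that these tools replace all six arguments just mentioned.

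The formula in Proposition~\ref{prop:series} is also known.
For Gaussian measures, see \citet[Corollary~4.7.8]{B} and \citet{DLSV}, and \citet{L} for Banach spaces.
For Besov measures, see \citet{ABDH} and \citet{ALS2}.
Our proof is in the spirit of the direct approach of the last paper.
It combines the one-dimensional case of the inequality of \citet{A} with a symmetrisation argument that is classical for Gaussian measures \citep[see, e.g.,][]{LST} and was used for $p$-exponential measures by \citet{ADH}.

\section{Preliminaries and notation}
\label{sec:notation}

\subsection{General notation}

Throughout, $X$ is a metric space with open balls $B_r(x)$, and all measures are Borel probability measures.
The support $\supp\mu$ consists of the points $x$ with $\mu(B_r(x))>0$ for all $r>0$.
We put $\Nb=\N\cup\{\infty\}$.
The Hausdorff distance between nonempty compact sets is
\[
\dH(K,K')=\max\Bigl\{\max_{x\in K}\dist(x,K'),\ \max_{x\in K'}\dist(x,K)\Bigr\}.
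\]

\subsection{Onsager--Machlup functionals and modes}

The following notions are those of \citet[Section~3]{ALS1}.

\begin{definition}
\label{def:OM}
Let $\varnothing\neq E\subseteq\supp\mu$.
A function $I\colon E\to\R$ is an \textbf{OM functional} of $\mu$ if
\begin{equation}
\label{eq:OM}
\lim_{r\searrow0}\frac{\mu(B_r(x))}{\mu(B_r(y))}=e^{I(y)-I(x)}\qquad(x,y\in E).
\end{equation}
We always set $I=\infty$ outside $E$.
\textbf{Property $M(\mu,E)$} holds if there is $x^\star\in E$ such that $\mu(B_r(x))/\mu(B_r(x^\star))\to0$ for every $x\notin E$.
In that case we call $I\colon X\to(-\infty,\infty]$ an \textbf{extended OM functional}.

A point $u\in\supp\mu$ is a \textbf{global weak mode}, or simply a \textbf{mode}, if
\[
\limsup_{r\searrow0}\frac{\mu(B_r(x))}{\mu(B_r(u))}\le1\qquad\text{for every }x\in X.
\]
The modes of a posterior are its \textbf{MAP estimators}.
\end{definition}

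The two conditions on $I$ are instances of the same limit.

\begin{lemma}
\label{lem:gauge}
Let $I\colon X\to(-\infty,\infty]$ and $E=\{I<\infty\}\neq\varnothing$.
Then $I|_E$ is an OM functional of $\mu$ if and only if, for some $g\colon(0,\infty)\to(0,\infty)$,
\begin{equation}
\label{eq:gauge}
\lim_{r\searrow0}\frac{\mu(B_r(x))}{g(r)}=e^{-I(x)}
\end{equation}
for all $x\in E$.
It is an extended OM functional if and only if, for some such $g$, \eqref{eq:gauge} holds for all $x\in X$.
\end{lemma}

\begin{proof}
For necessity, take $g(r)=e^{I(x^\star)}\mu(B_r(x^\star))$, where $x^\star\in E$ is arbitrary in the first case and is given by the $M$-property in the second.
Conversely, \eqref{eq:gauge} forces $E\subseteq\supp\mu$.
Dividing \eqref{eq:gauge} at $x$ by \eqref{eq:gauge} at $y\in E$ gives \eqref{eq:OM} if $x\in E$, and the $M$-property if $x\notin E$.
\end{proof}

\section{Modes, sublevel sets, and their convergence}
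\label{sec:modes}

We first connect modes with minimisers and deduce their convergence.
We then give the criterion through which the hypotheses will be checked.

\begin{proposition}[Modes are minimisers]
\label{prop:modes}
If $I$ is an extended OM functional of $\mu$, then the modes of $\mu$ are exactly the minimisers of $I$.
\end{proposition}

\begin{proof}
Both kinds of point lie in $\supp\mu$, so let $u\in\supp\mu$.
By \eqref{eq:gauge}, $\mu(B_r(x))/\mu(B_r(u))\to e^{I(u)-I(x)}\in[0,\infty]$ unless $I(u)=I(x)=\infty$.
If $I(u)<\infty$, this proves the equivalence.
If $I(u)=\infty$, any $x\in E$ shows that $u$ is neither a mode nor a minimiser.
\end{proof}

\begin{theorem}[Convergence of modes]
\label{thm:modes}
Let $\mu_n$ have the extended OM functional $I_n$ for each $n\in\Nb$.
Suppose that $(I_n)_{n\in\N}$ is equicoercive and $\Gamma$-converges to $I_\infty$, and let $u_n$ be a mode of $\mu_n$ for $n\in\N$.
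Then $(u_n)$ is relatively compact, and each of its cluster points is a mode of $\mu_\infty$.
\end{theorem}

\begin{proof}
Let $x\in X$ have the recovery sequence $(x_n)$.
Since $u_n$ minimises $I_n$,
\[
\limsup_n I_n(u_n)\le\limsup_n I_n(x_n)\le I_\infty(x).
\]
Taking $x$ with $I_\infty(x)<\infty$, we obtain relative compactness from equicoercivity.
If $u_{n_j}\to u$, then the lower bound \eqref{eq:liminf} gives $I_\infty(u)\le I_\infty(x)$ for every $x$.
Hence $u$ is a mode by Proposition~\ref{prop:modes}.
\end{proof}

\begin{lemma}[Sublevel set criterion]
\label{lem:levels}
Let $I_n\colon X\to[0,\infty]$ for $n\in\Nb$.
Suppose that, for every $t\ge0$, the sets $K_n^t=\{I_n\le t\}$ are nonempty and compact, and $\dH(K_n^t,K_\infty^t)\to0$.
Then $(I_n)_{n\in\N}$ is equicoercive and $\Gamma$-converges to $I_\infty$.
\end{lemma}

\begin{proof}
If $n_j\to\infty$ and $x_j\in K_{n_j}^t$, then $\dist(x_j,K_\infty^t)\to0$, so a subsequence of $(x_j)$ converges to a point of the compact set $K_\infty^t$.
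Every sequence in $\bigcup_{n\in\Nb}K_n^t$ has a subsequence that either is of this kind or stays in a single $K_n^t$.
The union is therefore compact, which gives equicoercivity.

If $x_n\to x$ and $t>\liminf_n I_n(x_n)$, then $x_n\in K_n^t$ infinitely often.
By the same observation, $x\in K_\infty^t$.
Thus $I_\infty(x)\le\liminf_n I_n(x_n)$.

Finally, if $t=I_\infty(x)<\infty$, let $x_n$ be a point of $K_n^t$ nearest to $x$.
Then $x_n\to x$ and $I_n(x_n)\le I_\infty(x)$.
If $I_\infty(x)=\infty$, take $x_n=x$.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence for Gaussian and Besov-1 priors}
\label{sec:priors}

Both families of priors are laws of random series, so their OM functionals can be found at the same time.

\begin{assumption}
\label{ass:series}
Let $1\le p\le2$ and $q(z)=|z|^p/p$.
The real Banach space $X$ has a finite or countable basis $(e_k)$ such that $x=\sum_kx_ke_k$ has norm $(\sum_k|x_k|^p)^{1/p}$.
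The measure $\mu$ is the law of
\[
m+\sum_k\sigma_k\xi_ke_k ,
\]
where $m\in X$, $\sigma_k\ge0$, $\sum_k\sigma_k^p<\infty$, and the $\xi_k$ are independent with density proportional to $e^{-q}$.
\end{assumption}

The series converges in $X$ almost surely, since $\sum_k|\sigma_k\xi_k|^p$ has finite expectation.
We use the conventions $0/0=0$ and $q(c/0)=\infty$ for $c\neq0$.

\begin{proposition}[OM functional of a random series]
\label{prop:series}
Under Assumption~\ref{ass:series},
\begin{equation}
\label{eq:I}
I(x)=\sum_kq\Bigl(\frac{x_k-m_k}{\sigma_k}\Bigr)
\end{equation}
is an extended OM functional of $\mu$.
For $t\ge0$, its sublevel set is the nonempty compact convex set
\begin{equation}
\label{eq:K}
K^t=\Bigl\{m+\sum_k\sigma_kv_ke_k\Bigm|\sum_k|v_k|^p\le pt\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:balls} gives \eqref{eq:gauge} on all of $X$, with $g(r)=\mu(B_r(m))$.
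Formula \eqref{eq:K} follows by substituting $v_k=(x_k-m_k)/\sigma_k$.
The admissible $v$ form a convex set that is compact for coordinatewise convergence.
The series in \eqref{eq:K} converges uniformly on this set, because $\sum_k\sigma_k^p<\infty$.
So $K^t$ is a continuous affine image of a compact convex set.
\end{proof}

\subsection{Gaussian measures}

Let $X$ be a separable real Hilbert space.
The covariance $C$ of a Gaussian measure $\Normal(m,C)$ on $X$ is positive semi-definite and of trace class.
If $(e_k)$ is an orthonormal basis with $Ce_k=\sigma_k^2e_k$, then $\Normal(m,C)$ satisfies Assumption~\ref{ass:series} with $p=2$ \citep[Section~2.3]{B}.
In this case \eqref{eq:I} is half the squared Cameron--Martin norm of $x-m$ when $x-m\in\ran C^{1/2}$, and is infinite otherwise.

The covariances below may be degenerate and need not commute.

\begin{theorem}[Gaussian priors]
\label{thm:Gauss}
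For $n\in\Nb$, let $I_n$ be the extended OM functional \eqref{eq:I} of $\Normal(m_n,C_n)$.
If $m_n\to m_\infty$ in $X$ and $C_n\to C_\infty$ in operator norm, then $(I_n)_{n\in\N}$ is equicoercive and $\Gamma$-converges to $I_\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:levels}, it suffices to show that, for $t\ge0$,
\begin{equation}
\label{eq:GaussH}
\dH(K_n^t,K_\infty^t)\le\varepsilon_n\coloneqq\norm{m_n-m_\infty}+\sqrt{2t\,\norm{C_n-C_\infty}}.
\end{equation}
By \eqref{eq:K} and the Cauchy--Schwarz inequality, with its equality case,
\[
h_n(f)\coloneqq\max_{x\in K_n^t}\ip fx=\ip f{m_n}+\sqrt{2t\,\ip{C_nf}f}\qquad(f\in X).
\]
Since $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$ for $a,b\ge0$, we have $|h_n(f)-h_\infty(f)|\le\varepsilon_n$ whenever $\norm f=1$.

Let $x$ lie in one of the two sets but not in the other, let $y$ be the point of the other set nearest to $x$, and put $f=(x-y)/\norm{x-y}$.
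By convexity, $y$ maximises $\ip f\cdot$ over that set.
Hence $\norm{x-y}=\ip fx-\ip fy\le|h_n(f)-h_\infty(f)|\le\varepsilon_n$.
\end{proof}

\subsection{Besov-1 measures}

Fix $d\in\N$.
For $s\in\R$, put $\gamma_k(s)=k^{1/2-s/d}$.
The Besov measure $B_1^s$ is the law of the sequence $(\gamma_k(s)\xi_k)_{k\in\N}$, where the $\xi_k$ are independent with density $\frac12e^{-|z|}$.
Given $s_\infty\in\R$ and $\eta>0$, we work, as do \citet{ALS1}, on the space
\[
X=\Bigl\{u\in\R^\N\Bigm|\norm u\coloneqq\sum_k|u_k|/\delta_k<\infty\Bigr\},
\qquad\delta_k=k^{1+\eta}\gamma_k(s_\infty).
\]

\begin{theorem}[Besov-1 priors]
\label{thm:Besov}
Let $s_n\to s_\infty$, and discard the finitely many $n$ with $s_n\le s_\infty-d\eta$.
For the remaining $n\in\Nb$, the measure $B_1^{s_n}$ is concentrated on $X$, where it has the extended OM functional $I_n(u)=\sum_k|u_k|/\gamma_k(s_n)$.
The sequence $(I_n)$ is equicoercive and $\Gamma$-converges to $I_\infty$.
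\end{theorem}

\begin{proof}
Let $e_k$ be $\delta_k$ times the $k$th unit sequence, and put $a_n=1+\eta+(s_n-s_\infty)/d>1$.
Then $B_1^{s_n}$ satisfies Assumption~\ref{ass:series} with $p=1$, $m=0$ and $\sigma_k=\gamma_k(s_n)/\delta_k=k^{-a_n}$.
Proposition~\ref{prop:series} now identifies $I_n$.
For $a\ge1$ we have $|\partial_ak^{-a}|\le(\log k)/k\le1$.
Pairing the points of \eqref{eq:K} that have the same $v$ therefore gives
\begin{equation}
\label{eq:BesovH}
\dH(K_n^t,K_\infty^t)\le t\sup_k|k^{-a_n}-k^{-a_\infty}|\le\frac td\,|s_n-s_\infty|,
\end{equation}
and Lemma~\ref{lem:levels} applies.
\end{proof}

\section{Consequences for maximum a posteriori estimation}
\label{sec:MAP}

In a Bayesian inverse problem, the posterior arises by reweighting a prior $\pi$ with $e^{-\Phi}$, where the potential $\Phi$ is the negative log-likelihood of the data \citep{S}.
We now let both $\pi$ and $\Phi$ vary.
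The next result is Theorem~6.1 of \citet{ALS1}, with continuous potentials in place of locally uniformly continuous ones.

\begin{theorem}[Transfer from priors to posteriors]
\label{thm:transfer}
Let $X$ be a metric space.
For each $n\in\Nb$, let $\pi_n$ have the OM functional $J_n\colon E_n\to\R$, and let $\Phi_n\colon X\to\R$ be continuous with $Z_n=\int e^{-\Phi_n}\,\rd\pi_n\in(0,\infty)$.
Put
\[
\mu_n(\rd x)=Z_n^{-1}e^{-\Phi_n(x)}\,\pi_n(\rd x),\qquad I_n=\Phi_n+J_n .
\]
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $I_n$ is an OM functional of $\mu_n$ on $E_n$.
\item Property $M(\pi_n,E_n)$ implies property $M(\mu_n,E_n)$.
When it holds, the modes of $\pi_n$ and of $\mu_n$ are the minimisers of $J_n$ and of $I_n$, respectively.
\item If $J_n$ $\Gamma$-converges to $J_\infty$ and $\Phi_n\to\Phi_\infty$ continuously, then $I_n$ $\Gamma$-converges to $I_\infty$.
\item If $(J_n)_{n\in\N}$ is equicoercive and $\Phi_n\ge L$ for some $L\in\R$ and all $n\in\N$, then $(I_n)_{n\in\N}$ is equicoercive.
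\item Under the hypotheses of \textup{(b)--(d)}, every sequence of modes $u_n$ of $\mu_n$ is relatively compact, and all its cluster points are modes of $\mu_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By continuity of $\Phi_n$, for every $x\in X$,
\[
\mu_n(B_r(x))=Z_n^{-1}e^{-\Phi_n(x)+o(1)}\,\pi_n(B_r(x))\qquad\text{as }r\searrow0.
\]
So \eqref{eq:gauge} holds for $(\mu_n,I_n,g/Z_n)$ at each point where it holds for $(\pi_n,J_n,g)$.
With Lemma~\ref{lem:gauge} and Proposition~\ref{prop:modes}, this proves (a) and (b).

Under the hypotheses of (c), $\Phi_n(x_n)\to\Phi_\infty(x)\in\R$ whenever $x_n\to x$.
Adding this limit to the two $\Gamma$-convergence inequalities for $J_n$ gives those for $I_n$.
Part (d) is the inclusion $\{I_n\le t\}\subseteq\{J_n\le t-L\}$, and (e) follows from Theorem~\ref{thm:modes}.
\end{proof}

\begin{remark}
Part (e) is an inclusion.
This is also its meaning in \citet{ALS1}, where it is identified with Theorem~4.2 of that paper.
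The reverse inclusion can fail.
For the uniform prior on $\{0,1\}$ and $\Phi_n(x)=x/n$, the only mode of $\mu_n$ is $0$, while both points are modes of $\mu_\infty$.
\end{remark}

\begin{corollary}
Let the priors be as in Theorem~\ref{thm:Gauss} or Theorem~\ref{thm:Besov}.
Let the potentials $\Phi_n$, $n\in\Nb$, be continuous and uniformly bounded below, with $\Phi_n\to\Phi_\infty$ continuously.
Then every posterior $\mu_n$ has a MAP estimator.
Every sequence of such estimators has a cluster point, and each cluster point is a MAP estimator of $\mu_\infty$.
\end{corollary}

\begin{proof}
The assumptions give $Z_n\in(0,\infty)$.
Each $J_n$ has compact sublevel sets, so it is lower semicontinuous.
The sublevel sets of $I_n$ are then closed subsets of those of $J_n$, so $I_n$ attains its minimum.
Now apply Theorem~\ref{thm:transfer}(b) and (e).
\end{proof}

\section{Closing remarks}
\label{sec:closing}

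The proofs of Theorem~\ref{thm:modes} and Theorem~\ref{thm:transfer}(c)--(d) are the usual arguments of $\Gamma$-convergence \citep{DM}, written out in full.
The savings occur elsewhere.
The limit \eqref{eq:gauge} removes the need for a separate treatment of the $M$-property.
The bounds \eqref{eq:GaussH} and \eqref{eq:BesovH} each deliver the lower bound, the recovery sequence and equicoercivity at once.
In particular, the Gaussian proof uses neither pseudoinverses nor any continuity property of operator square roots, and degenerate covariances are not a special case in it.

These bounds also quantify the convergence of the prior sublevel sets.
To turn them into rates for MAP estimators, one would need further assumptions, such as growth of $I_\infty$ away from its minimisers.

\appendix

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence}
\label{app:Gamma}

Let $F_n,F\colon X\to(-\infty,\infty]$.
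The sequence $(F_n)$ \textbf{$\Gamma$-converges} to $F$ if two conditions hold at each $x\in X$:
\begin{enumerate}[label=(\roman*),nosep]
\item $F(x)\le\liminf_nF_n(x_n)$ whenever $x_n\to x$;
\item $\limsup_nF_n(x_n)\le F(x)$ for some $x_n\to x$, called a \textbf{recovery sequence}.
\end{enumerate}
Filling the gaps of a subsequence with the point $x$, one sees that (i) implies
\begin{equation}
\label{eq:liminf}
F(x)\le\liminf_jF_{n_j}(y_j)\qquad\text{whenever }n_1<n_2<\cdots\text{ and }y_j\to x.
\end{equation}
The sequence is \textbf{equicoercive} if, for each $t\in\R$, one compact set contains all the sets $\{F_n\le t\}$.

Real-valued functions $\Phi_n$ \textbf{converge continuously} to $\Phi$ if, for all $x\in X$ and $\varepsilon>0$, there is a neighbourhood of $x$ on which $|\Phi_n-\Phi(x)|<\varepsilon$ for all large $n$.
We use only the consequence that $\Phi_n(x_n)\to\Phi(x)$ whenever $x_n\to x$.

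\section{Supporting result for Section~\ref{sec:priors}}
\label{app:balls}

\begin{lemma}[Small ball ratios]
\label{lem:balls}
Under Assumption~\ref{ass:series}, $m\in\supp\mu$ and, with $I$ given by \eqref{eq:I},
\[
\lim_{r\searrow0}\frac{\mu(B_r(x))}{\mu(B_r(m))}=e^{-I(x)}\qquad\text{for every }x\in X.
\]
\end{lemma}

\begin{proof}
By translation, assume that $m=0$, so that $\mu$ is the law of $\zeta=\sum_k\zeta_ke_k$ with $\zeta_k=\sigma_k\xi_k$.
Fix $x\in X$ and put $c_k=e^{-q(x_k/\sigma_k)}$, so that $\prod_kc_k=e^{-I(x)}$.

\emph{One coordinate.}
For $a>0$, let $R_k(a)=\Prob(|\zeta_k-x_k|<a)/\Prob(|\zeta_k|<a)$.
We claim that
\begin{equation}
\label{eq:oneD}
c_k\le R_k(a)\le1,\qquad\lim_{a\searrow0}R_k(a)=c_k .
\end{equation}
If $\sigma_k=0$, then $R_k(a)$ and $c_k$ are the indicators of $|x_k|<a$ and of $x_k=0$, and the claim is clear.
If $\sigma_k>0$, the limit holds because $e^{-q}$ is continuous, and the upper bound holds because $e^{-q(z)}$ decreases with $|z|$.
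For the lower bound, let $b=x_k/\sigma_k$.
Since $y\mapsto y^{p/2}$ is concave and subadditive on $[0,\infty)$,
\[
\tfrac12\bigl(|b+z|^p+|b-z|^p\bigr)\le(b^2+z^2)^{p/2}\le|b|^p+|z|^p .
\]
Convexity of the exponential then gives $\frac12(e^{-q(b+z)}+e^{-q(b-z)})\ge c_ke^{-q(z)}$.
Integrating over $|z|<a/\sigma_k$ proves $R_k(a)\ge c_k$.

\emph{All coordinates.}
Let $\theta_k(r)=\sup_{0<a\le r}R_k(a)\le1$ and $P_kx=\sum_{j\le k}x_je_j$, with $P_0x=0$.
Given $(\zeta_j)_{j\neq k}$, the events $\zeta\in B_r(P_kx)$ and $\zeta\in B_r(P_{k-1}x)$ become $|\zeta_k-x_k|<a$ and $|\zeta_k|<a$, with the same $a\in[0,r]$.
So, by \eqref{eq:oneD} and Fubini's theorem, moving the centre from $P_{k-1}x$ to $P_kx$ multiplies the mass of the ball by a factor in $[c_k,\theta_k(r)]$.
Hence, for every $N$ and $r$,
\[
e^{-I(x)}\mu(B_r(0))\le\mu(B_r(P_Nx))\le\mu(B_r(0))\prod_{k\le N}\theta_k(r).
\]
For $\rho<r$ and large $N$, we have $B_\rho(P_Nx)\subseteq B_r(x)$ and $B_\rho(x)\subseteq B_r(P_Nx)$.
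Letting $N\to\infty$ (or taking $N=\dim X$ if this is finite) and then $\rho\nearrow r$ gives
\[
e^{-I(x)}\mu(B_r(0))\le\mu(B_r(x))\le\mu(B_r(0))\prod_k\theta_k(r).
\]
In particular, no ball of radius $r$ has more mass than $B_r(0)$.
Countably many such balls cover $X$, so $\mu(B_r(0))>0$.
Finally, \eqref{eq:oneD} gives $\limsup_{r\searrow0}\prod_k\theta_k(r)\le\prod_{k\le N}c_k$ for every $N$, and these partial products decrease to $e^{-I(x)}$.
\end{proof}

\end{document}
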